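\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\makeatletter \@addtoreset{equation}{section} \makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Characteristic polynomials for 1D random band matrices:\\ universality of the crossover for moments of every even order}
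\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixed moments of arbitrary even order $2k$ of the characteristic polynomials of $n\times n$ 1D Hermitian random band matrices with band width $W$. The matrices are either Gaussian with covariance $(-W^2\triangle+1)^{-1}$, or have a general entry distribution and a general translation invariant variance profile of finite range. We prove that, as $W\to\infty$ and uniformly in $n\ge 4W$, the normalized moment is given by a Brownian loop on the Grassmannian $U(2k)/(U(k)\times U(k))$ whose duration is proportional to $n/W^2$. Hence it tends to one if $W^2/n\to0$ and to the GUE limit if $W^2/n\to\infty$, with no logarithmic or power margin. Earlier results covered the second moment of special Gaussian ensembles.
\end{abstract}

\section{Introduction}
We consider Hermitian $n\times n$ matrices $H_n$, indexed by $\mathbb Z/n\mathbb Z$, whose entries are centered and independent up to symmetry, with
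\begin{equation}\label{ban}
\E|H_{ij}|^2=J_{ij}:=\sum_{r\equiv i-j\ (\mathrm{mod}\ n)}J_r .
\end{equation}
Here $(J_r)$ is an even probability distribution on $\mathbb Z$. Put $\widehat J(q)=\sum J_re^{iqr}$ and $\sigma^2=\sum r^2J_r$. Two classes of ensembles will be treated.

\medskip\noindent
\textbf{(A)} The entries are Gaussian, $\E\{H_{ij}H_{lk}\}=\delta_{ik}\delta_{jl}J_{ij}$, and $J=(-W^2\triangle+1)^{-1}$, where $\triangle$ is the periodic discrete Laplacian. In this case $\sigma^2=2W^2$.

\medskip\noindent
\textbf{(B)} For some fixed $c_0>0$,
\begin{equation}\label{prof}
J_r=0\ \ (|r|>W),\qquad J_r\ge \frac{c_0}{W}\ \ (|r|\le c_0W),\qquad \sum_r|J_{r+1}-J_r|\le\frac1{c_0W},
\end{equation}
and $H_{i,i+r}=\sqrt{J_r}\,h_{i,r}$ for $0\le r\le W$, with independent $h_{i,r}$. For $r\ge1$ they are copies of a complex variable $h$ with $\E h=\E h^2=0$, $\E|h|^2=1$, $\E|h|^{4k}<\infty$. The $h_{i,0}$ are copies of a real variable with mean $0$, variance $1$ and a finite moment of order $2k$.

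\medskip
Class (B) contains the classical band $J_r=(2W+1)^{-1}\mathbf 1_{|r|\le W}$, for which $J$ is not positive definite, and it allows discrete entries. In both classes $\sigma^2\asymp W^2$, and for $W\to\infty$ the density of states is the semicircle $\rho(E)=(2\pi)^{-1}\sqrt{4-E^2}$ (see \cite{BMP:91}).

Numerical work \cite{CMI:90} and the sigma-model calculation of \cite{FM:91} predicted that the local spectral properties of random band matrices (RBM) depend only on $n/W^2$. They should be those of GUE when this ratio is small and those of a localized system when it is large. For eigenvalues and eigenvectors much of this picture is now proved. The delocalized side was treated in \cite{SS:21,YY:25,ER:25}, the localized side in \cite{Dr:25,FZ:26}, and the critical window of a Gaussian block model in \cite{GR:26}.

The same crossover is conjectured in \cite{SS:17} for the correlation functions of characteristic polynomials
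\begin{equation}\label{F}
F_{2k}(\Lambda)=\E\Big\{\prod_{s=1}^{2k}\det(\lambda_s-H_n)\Big\},\qquad \lambda_s=E+\frac{\xi_s}{n\rho(E)},\quad E\in(-2,2),
\end{equation}
where $\Lambda=\mathrm{diag}\{\lambda_s\}$. These are moments of unbounded quantities that involve the whole spectrum, so they are not determined by the limit theorems just quoted. Write $\hat\xi=\mathrm{diag}\{\xi_1,\dots,\xi_{2k}\}$ and
\[
\bar F_{2k}(\xi)=\exp\Big\{-\frac{E\,\Tr\hat\xi}{2\rho(E)}\Big\}\,\frac{F_{2k}(\Lambda)}{F_{2k}(E\cdot I)} .
\]
The following is known for $k=1$.
\begin{theorem}[\cite{TSh:14,SS:17}]\label{thm:old}
For the ensemble (A), as $n\to\infty$,
\[
\bar F_2(\xi,-\xi)\to\begin{cases}\sin(2\pi\xi)/2\pi\xi,& W^2=n^{1+\theta},\ 0<\theta\le1,\\ 1,&1\ll W\le\sqrt{n/C_*\log n},\end{cases}
\]
where $C_*$ is a large constant.
\end{theorem}
For $n=CW^2$ and Neumann boundary conditions, T.~Shcherbina \cite{TSh:20} expressed the limit of $\bar F_2$ through a semigroup on the two-dimensional sphere. Analogues for real symmetric and for non-Hermitian RBM are in \cite{TSh:22} and \cite{SS:25,SS:26}. All these works deal with the second moment, Gaussian entries, and special profiles whose integral representation is a nearest-neighbour model. Higher moments and non-Gaussian entries have been understood for mean-field matrices, see \cite{BH:00,GK:09,TSh:11}.

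In this paper we prove the conjecture for every $k$ and for both classes (A) and (B), and we identify the whole crossover. Let
\[
\cG=\{Q=Q^*:\ Q^2=I_{2k},\ \Tr Q=0\}\cong U(2k)/(U(k)\times U(k)),
\]
with the metric $\Tr(dQ)^2$, the Laplace--Beltrami operator $\Delta\le0$ and the invariant probability measure $dQ$. Set
\begin{equation}\label{R}
\mathcal R_k(\tau,\xi)=\frac{\Tr e^{\tau\Delta+\cV}}{\Tr e^{\tau\Delta}},\qquad \cV(Q)=-i\pi\,\Tr\hat\xi Q,\qquad \tau_n=\frac{n}{\pi^2\rho(E)^2\sigma^2}.
\end{equation}
Our main result is
\begin{theorem}\label{thm:new}
Let $H_n$ be of class (A) or (B), $k\ge1$, $E\in(-2,2)$, and let $\xi$ vary in a compact subset of $\mathbb C^{2k}$. Then, uniformly in $\xi$,
\begin{equation}\label{main_0}
\lim_{W\to\infty}\ \sup_{n\ge4W}\big|\bar F_{2k}(\xi)-\mathcal R_k(\tau_n,\xi)\big|=0 .
\end{equation}
Moreover, there are constants $W_0,C_0,C$ such that for $W\ge W_0$
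\begin{align}
\big|\bar F_{2k}(\xi)-\mathcal R_k(\tau_n,\xi)\big|&\le C\big((W/n)^{1/2}+W^{-1/5}\big),&& n\ge C_0W,\label{main_1}\\
\big|\bar F_{2k}(\xi)-1\big|&\le CW^2/n,&& n\ge W^2,\ \ \Tr\hat\xi=0.\label{main_2}
\end{align}
\end{theorem}
By the Feynman--Kac formula, $\mathcal R_k(\tau,\xi)=\E\exp\{\int_0^1\cV(Q(\tau s))ds\}$, where $Q(\cdot)$ is the Brownian loop of duration $\tau$ on $\cG$. As $\tau\to0$ the loop shrinks to a uniformly distributed point. As $\tau\to\infty$ its time average tends to $\int Q\,dQ=0$, because $\Delta$ has a spectral gap. This gives
\begin{corollary}\label{cor}
If $W\to\infty$ and $n\ge 4W$, then
\[
\bar F_{2k}(\xi)\to\begin{cases}\int_{\cG}e^{-i\pi\Tr\hat\xi Q}\,dQ,& W^2/n\to\infty,\\ \mathcal R_k(\tau,\xi),&\tau_n\to\tau\in(0,\infty),\\ 1,&W^2/n\to0.\end{cases}
\]
\end{corollary}
The first line is the GUE limit \cite{BH:00}; for $k=1$ it equals $\sin\pi(\xi_1-\xi_2)/\pi(\xi_1-\xi_2)$.

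\begin{remark}
The conditions on $W^2/n$ are sharp. Take real $\xi_s$, not all equal, and $0<\tau<\infty$. By Jensen's inequality, $\E(\int_0^1\Tr\hat\xi Q(\tau s)ds)^2$ lies strictly between $0$ and $\int(\Tr\hat\xi Q)^2dQ$. So the Taylor expansion of $\mathcal R_k(\tau,\cdot)$ differs from those of both extreme limits. Note also that (\ref{main_2}) applies to a fixed $W\ge W_0$ and $n\to\infty$.
\end{remark}
\begin{remark}
We do not treat small $W$, the mean-field range $n<4W$, real symmetric matrices, profiles of infinite range other than (A), or dimensions $d\ge2$.
\end{remark}

The limit (\ref{R}) is the partition function of the fermionic sigma-model expected in physics (see \cite{Ef,FM:91}). As in \cite{TSh:14,SS:17}, we start from a dual integral representation and study a non-self-adjoint transfer operator. The use of symmetry to simplify such an analysis goes back to \cite{SS:17,DLS}. Three further ingredients are needed here. First, one step of our operator crosses a whole block of $W$ sites. Its state includes a Gaussian vector of growing dimension, and this accommodates general profiles. Second, the spectrum of the Gaussian approximation is read off from its traces, so no eigenfunction has to be computed. Third, the higher cumulants of the entries are carried by a Poisson configuration added to the state.

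The paper is organized as follows. Section 2 constructs the transfer operator and reduces Theorem \ref{thm:new} to Theorem \ref{t:K} on its powers and to Proposition \ref{p:short}. Section 3 studies the Gaussian approximation, and Section 4 proves Theorem \ref{t:K}. In Sections 2--4 the entries are Gaussian; Section 5 removes this restriction. Three technical lemmas are proved in the Appendix.

\section{Representation in the operator form}
We write $m=2k$, $\rho=\rho(E)$, $a=\pi\rho=\sqrt{1-E^2/4}$, $G=U(m)$ and $\varepsilon=W^{-1/5}$. The space $\mathbb H$ of Hermitian $m\times m$ matrices carries the norm $|X|^2=\Tr XX^*$. Coordinates $X^\alpha$ refer to its orthonormal basis $E_{ss}$, $(E_{st}+E_{ts})/\sqrt2$, $i(E_{st}-E_{ts})/\sqrt2$. For complex coordinates, $\Im X\in\mathbb H$ has coordinates $\Im X^\alpha$.

The standard Gaussian measure is denoted by $\gamma$, and $\|\cdot\|_p$ is the Schatten norm. The symbol $\tO$ ignores powers of $\log W$, and $O(W^{-\infty})$ means smaller than every power of $W^{-1}$. Constants $C,c$ do not depend on $n$ or $W$, and $W$ is large.

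\subsection{The dual integral}
Put $Y=Y(X)=E/2+iX$ and
\[
\cF(X)=\exp\Big\{-\frac12\Tr X^2-\frac{iE}2\Tr X+\frac m2-\frac{mE^2}8\Big\}\det Y .
\]
The real part of the exponent is $|\Im X|^2-|Y|^2/2+m/2$. If $\sigma_s$ are the singular values of $Y$, then $|\det Y|\le\prod e^{\sigma_s-1}$. Hence, for all complex matrices $X$,
\begin{equation}\label{b_F}
|\cF(X)|\le\exp\Big\{|\Im X|^2-\frac12\dist(Y,U(m))^2\Big\}.
\end{equation}
The next proposition is the usual duality (cf. \cite{BH:00,TSh:14}). We allow complex fields because $J$ need not be positive.
\begin{proposition}\label{p:dual}
Let $X^\alpha_j$ be complex linear functions of a centered real Gaussian vector, with $\E X_i^\alpha X_j^\beta=\delta_{\alpha\beta}J_{ij}$. Then, with $C_n>0$ independent of $\xi$,
\[
F_{2k}(\Lambda)=C_n\exp\Big\{\frac{E\,\Tr\hat\xi}{2\rho}+\frac{\Tr\hat\xi^2}{2n\rho^2}\Big\}\,\E\prod_{j}\cF(X_j)\exp\Big\{\frac12\Tr X_j^2-\frac{i}{n\rho}\Tr\hat\xi X_j\Big\}.
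\]
\end{proposition}
\textit{Proof.} Take Grassmann variables $\psi_{js},\bar\psi_{js}$, $1\le s\le m$, and put $\chi_{ij}=\sum_s\bar\psi_{is}\psi_{js}$. Then
\begin{equation}\label{grass}
\prod_s\det(\lambda_s-H_n)=\int\exp\Big\{\sum_j\bar\psi_j\Lambda\psi_j-\sum_{i,j}H_{ij}\chi_{ij}\Big\}d\psi .
\end{equation}
The average of the last factor is $\exp\{\frac12\sum J_{ij}\chi_{ij}\chi_{ji}\}=\E\exp\{i\sum\bar\psi_jX_j\psi_j\}$. Thus $F_{2k}=\E\prod\det(\Lambda+iX_j)$. Since $\sum_jJ_{ij}=1$, for a polynomial $P$ and a constant matrix $A$ we have
\[
\E P(X+A)=\E\Big\{P(X)\exp\Big(\sum_j\Tr AX_j-\frac n2\Tr A^2\Big)\Big\}.
\]
It remains to take $A=-i(E/2+\hat\xi/n\rho)$. $\square$

\subsection{The transfer operator}
Let $b=\lceil W\rceil$ and $N=\lfloor n/b\rfloor-3\ge0$. Split the ring into $N+3$ consecutive blocks $B_\nu$, $\nu\in\mathbb Z/(N+3)\mathbb Z$. All have length $b$, except that $b\le|B_0|<2b$. Blocks with $\nu\ne0,\pm1$ are called regular. To the boundary between $B_{\nu-1}$ and $B_\nu$ we attach $\omega_\nu=(z_\nu,u_\nu)\in\mathbb R\times\mathbb R^{3b}$, and we put $\eta_\nu=(z_{\nu+1}-z_\nu,u_\nu,u_{\nu+1})$.

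\begin{lemma}\label{l:chain}
For each block there are complex linear forms $l_j(\eta)$, $j\in B_\nu$, of $\eta=(s,u,u')$, and a function $\cQ_\nu(\eta)$, which is a complex quadratic form plus a real constant. They do not depend on $N$, are the same for all regular blocks (for all blocks if $|B_0|=b$), and have the following properties.
\begin{enumerate}
\item[(i)] Put $X_j=b^{-1/2}z_\nu+l_j(\eta_\nu)$ for $j\in B_\nu$. The measure
\[
\exp\Big\{-\sum_\nu\cQ_\nu(\eta_\nu)-\frac12\sum_jX_j^2\Big\}\prod_\nu dz_\nu\,d\gamma(u_\nu)
\]
is positive, centered and Gaussian, and after normalization $\E X_iX_j=J_{ij}$. Its mass satisfies $Z_n\ge c^{n/W}$ and $Z_n=(1+O(e^{-cn/W}))\prod_\nu Z^{(\nu)}$. Here $Z^{(\nu)}\asymp1$ do not depend on $N$ and have a common value $Z_*$ for regular blocks (for all blocks if $|B_0|=b$).
\item[(ii)] $\Re\cQ_\nu(\eta)-\cQ_\nu(0)-\sum_j(\Im l_j(\eta))^2+\frac14(|u|^2+|u'|^2)\ge c|\eta|^2$.
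\item[(iii)] The matrices of the forms $\cQ_\nu-\cQ_\nu(0)$ and $\sum_j|l_j|^2$ have Hilbert--Schmidt norm $O(1)$ and trace norm $O(\log W)$. Also $\|l_j\|^2\le CW^{-1/2}$, and the $\gamma\otimes\gamma$-averages of $\cQ_\nu(0,u,u')$ and $\sum_jl_j(0,u,u')^2$ are $O(1)$.
\end{enumerate}
\end{lemma}
The proof is in the Appendix. By (iii), $\cQ_\nu(0)=O(\log W)$, the form $b^{-1/2}\sum l_j$ has bounded norm, and $\sum l_j^2$ obeys the same norm bounds as $\sum|l_j|^2$.

Now take one copy of these variables for each coordinate $\alpha$. Thus $\omega=(z,u)\in\mathbb H\times\mathbb H^{3b}$, and $\cQ_\nu$ stands for the sum over $\alpha$. On $\cH=L_2(dz\,d\gamma(u))$ define, for a complex matrix $\Xi$, the kernels
\begin{equation}\label{K}
K_{\Xi,\nu}(\omega,\omega')=e^{-\cQ_\nu(\eta)}\prod_{j\in B_\nu}\cF(X_j)\,e^{-i\Tr\Xi X_j/b},\qquad X_j=b^{-1/2}z+l_j(\eta),
\end{equation}
where $\eta=(z'-z,u,u')$. Let $K_\Xi$ be the operator of a regular block and $K'_\Xi=K_{\Xi,-1}K_{\Xi,0}K_{\Xi,1}$. For $\Xi=0$ we write $K$ and $K'$. The group $G$ acts on $\omega$ by conjugating all its components, and $K,K'$ commute with this action. Proposition \ref{p:dual} and Lemma \ref{l:chain}(i) give
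\begin{equation}\label{F_rep}
\bar F_{2k}(\xi)=e^{\Tr\hat\xi^2/2n\rho^2}\,\frac{\Tr K_\Xi^NK'_\Xi}{\Tr K^NK'},\qquad \Xi=\frac{b\,\hat\xi}{n\rho}.
\end{equation}

In Section 3.3 we embed $\cH$ in a larger space, on which the angular part $Q$ of $z$ acts by multiplication. All operators are extended to it by zero. Put
\[
t=\frac{b}{a^2\sigma^2}\asymp\frac1b,\qquad \varepsilon_r=r^{-1/2}+\varepsilon .
\]
\begin{theorem}\label{t:K}
There are numbers $\lambda,\mu$ with $|\lambda|,|\mu|\asymp1$, and uniformly bounded maps $\iota$ from $L_2(\cG)$ to the extended space and $\tilde\iota$ in the opposite direction, such that $\tilde\iota\iota=1$ and both maps commute with functions of $Q$. For $\cK=K/\lambda$ and all $r\ge1$,
\begin{gather}
\|\cK^r-\iota e^{rt\Delta}\tilde\iota\|\le C\varepsilon_r,\qquad \|\cK^r\|_{2k^2}\le C\big(1+(b/r)^{1/2}\big),\label{K.1}\\
\|e^{rt\Delta}(\tilde\iota K'\iota-\mu)\|\le C\varepsilon_r,\qquad \|K\|+\|K'\|\le C.\label{K.2}
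\end{gather}
There is a bounded rank one projection $P_0$, whose right and left vectors are $G$-invariant, such that $\cK P_0=P_0\cK=P_0$ and
\begin{equation}\label{K.3}
\|\cK^r-P_0\|\le Ce^{-cr/b},\qquad |\Tr P_0K'|\ge c .
\end{equation}
Finally, for bounded $\Xi$,
\begin{equation}\label{K.4}
\|K_\Xi-e^{-ia\Tr\Xi Q}K\|\le C\varepsilon|\Xi|,\quad \|K_\Xi-K\|_{2k^2}\le Cb^{1/2}|\Xi|,\quad\|K'_\Xi-K'\|\le C|\Xi|.
\end{equation}
\end{theorem}

\subsection{Derivation of Theorem \ref{thm:new}}
Let $N$ be large and $\tau=\tau_n=Nt(1+O(1/N))$. Write $\cA=K_\Xi/\lambda=\cK+N^{-1}\cV_N$. By (\ref{K.4}),
\[
\|\cV_N-\cV\cK\|\le C(\varepsilon+N^{-1}),\qquad\|\cV_N\|_{2k^2}\le Cb^{1/2}.
\]
We use the Duhamel identity
\begin{equation}\label{duh}
\cA^r=\cK^r+N^{-1}\sum_{i=0}^{r-1}\cA^{r-1-i}\cV_N\cK^i,\qquad r\le N .
\end{equation}
The powers of $\cK$ are bounded, so Gronwall's inequality gives $\|\cA^r\|\le C$. Then (\ref{duh}) and (\ref{K.1}) give
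\begin{equation}\label{schat}
\|\cA^r\|_{2k^2}\le C\Theta,\qquad \Theta:=1+(b/N)^{1/2},\qquad cN\le r\le N .
\end{equation}
Since $\dim\cG=2k^2$, we have $\Tr e^{\tau\Delta}\asymp1+\tau^{-k^2}\asymp\Theta^{2k^2}$.

Put $S=e^{(\tau\Delta+\cV)/N}$ and $S_0=e^{\tau\Delta/N}$. The kernel of $S^r$ is dominated by $C$ times that of $S_0^r$, and $2k^2$ is even, so $S^r$ also satisfies (\ref{schat}). As $\cV$ is Lipschitz, $\|[\cV,e^{s\Delta}]\|\le C\sqrt s$. Hence
\[
S=S_0+N^{-1}\big(\cV S_0+O(N^{-1}+b^{-1/2})\big),\qquad \|S_0^r-e^{rt\Delta}\|\le C/N .
\]
Compare (\ref{duh}) with the same identity for $S$ and $S_0$. By (\ref{K.1}), the numbers $d_r=\|\cA^r-\iota S^r\tilde\iota\|$ satisfy $d_r\le C\varepsilon_r+CN^{-1}\sum_{i<r}d_i$. Therefore $d_r\le C\varepsilon_r$ for $1\le r\le N$. In the same way (\ref{K.2}) gives $\|S^r(\tilde\iota K'\iota-\mu)\|\le C\varepsilon_r$.

Split $\cA^N$ and $\iota S^N\tilde\iota$ into $2k^2+1$ powers of comparable lengths, and telescope the difference. Estimate the factor containing the difference in the operator norm, and the others by (\ref{schat}). H\"older's inequality yields $\|\cA^N-\iota S^N\tilde\iota\|_1\le C\varepsilon_N\Theta^{2k^2}$. Consequently
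\[
\Tr\cA^NK'_\Xi=\Tr\big(S^N\tilde\iota K'\iota\big)+O(\varepsilon_N\Theta^{2k^2})=\mu\,\Tr e^{\tau\Delta+\cV}+O(\varepsilon_N)\,\Tr e^{\tau\Delta}.
\]
Dividing by the same formula for $\xi=0$, we get (\ref{main_1}) from (\ref{F_rep}). For bounded $N$, relation (\ref{main_0}) is Proposition \ref{p:short} below, because then $\tau_n\to0$. Together these prove (\ref{main_0}).

Now let $n\ge W^2$ and $\Tr\hat\xi=0$. The analytic function $\Xi\mapsto\Tr P_0K_\Xi$ is invariant under conjugation, so its linear term is a multiple of $\Tr\Xi=0$. Hence $\|P_0\cV_NP_0\|\le C/N$. Multiplying (\ref{duh}) by $1-P_0$ on the right and using (\ref{K.3}), we get
\[
\|\cA^r(1-P_0)\|\le C(e^{-cr/b}+b/N).
\]
Multiplying instead by $P_0$, we get
\[
\cA^rP_0-P_0=N^{-1}\sum_{i<r}\cA^i(1-P_0)\cV_NP_0+O(1/N)=O(b/N).
\]
Thus $\|\cA^r-P_0\|\le Cb/N$ for $r\asymp N$. Here $\Theta\le C$, and the same telescoping gives $\|\cA^N-P_0\|_1\le Cb/N$. So $\Tr\cA^NK'_\Xi=\Tr P_0K'+O(b/N)$, which proves (\ref{main_2}). $\square$

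\section{Preliminary results}
\subsection{Analysis of the Gaussian operators}
In this subsection the variables are scalar, as in Lemma \ref{l:chain}. Put
\[
T_{\theta,\nu}(z,u;z',u')=\exp\Big\{-\cQ_\nu(\eta)-\frac{1-\theta}2\sum_{j\in B_\nu}X_j^2\Big\}.
\]
We need the three values $\theta=1,\theta_0,\bar\theta_0$, where $\theta_0=(E/2+ia)^{-2}=e^{i\phi}\ne1$. As before, $T_\theta$ belongs to a regular block and $T'_\theta$ is the product over the three other blocks.

For $\theta=1$ the kernel depends on $z,z'$ only through $s=z'-z$. We regard it as an operator $\sT(s)$ on $L_2(\gamma)$, and put $\widehat\sT(\kappa)=\int e^{i\kappa s}\sT(s)ds$. Then $T_1^r$ corresponds to the convolution power $\sT^{*r}(s)$, and $T'_1$ to an operator $\sT'(s)$.

Let $\mathcal P(w)$ be a real polynomial of degree two whose Hessian $M$ satisfies $1+M\ge c$. Then
\begin{equation}\label{gauss}
\int e^{-\mathcal P}d\gamma=\frac{e^{-\min(\mathcal P+|w|^2/2)}}{\det(1+M)^{1/2}}\le\exp\Big\{-\frac12\Tr M+C\|M\|_2^2-\min\Big(\mathcal P+\frac{|w|^2}2\Big)\Big\}.
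\end{equation}
For $|\theta|=1$ we have $\Re\frac{1-\theta}2X^2=-(\Im X)^2+(\Im(\theta^{1/2}X))^2$. If $\theta\ne1$, the sum of the last terms over a block is at least $\delta(cz^2-\sum|l_j|^2)$ for every $\delta\in(0,1)$. Take $\delta$ small. Then Lemma \ref{l:chain}(ii), (iii) and (\ref{gauss}) give, for some $q_0>2$ and every block,
\begin{equation}\label{b_T}
\|T_{\theta,\nu}(z,\cdot;z',\cdot)\|_{L_{q_0}(\gamma\otimes\gamma)}\le\begin{cases}Ce^{-c(z^2+z'^2)},&\theta\ne1,\\ Ce^{-c(z-z')^2},&\theta=1.\end{cases}
\end{equation}
In the same way $\|\sT(s+is')\|_2\le Ce^{-cs^2+Cs'^2}$. A shift of the contour then gives
\begin{equation}\label{b_hatT}
\|\widehat\sT(\kappa)\|_2\le Ce^{-c(\Re\kappa)^2},\qquad|\Im\kappa|\le1 .
\end{equation}

\begin{proposition}\label{p:T}
Let $\sv=2b^2/\sigma^2$, and let $g_r$ be the centered Gaussian density of variance $r\sv$. There are numbers $\lambda_\theta$ with $|\lambda_\theta|\asymp1$ and uniformly bounded rank one projections $\Pi_\theta$ such that
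\begin{gather}
\|\lambda_\theta^{-r}T_\theta^r-\Pi_\theta\|\le Ce^{-cr}\quad(\theta\ne1),\qquad\|\lambda_1^{-r}\widehat\sT(0)^r-\Pi_1\|\le Ce^{-cr},\label{T.1}\\
\|\lambda_1^{-r}\sT^{*r}(s)-g_r(s)\Pi_1\|\le Cr^{-1}e^{-|s|/\sqrt r}.\label{T.2}
\end{gather}
The leading eigenvalue of $\widehat\sT(\kappa)$ is $\lambda_1e^{-\sv\kappa^2/2}$. Moreover, $\lambda_{\bar\theta_0}=\bar\lambda_{\theta_0}$,
\begin{gather}
\log\frac{\lambda_1}{|\lambda_{\theta_0}|}=\frac b2\sum_{r\ge1}\frac{1-\cos r\phi}{r}\,(J^{*r})_0,\label{T.3}\\
|\Tr\Pi_\theta T'_\theta|\ge c\quad(\theta\ne1),\qquad|\Tr\Pi_1\widehat\sT'(0)|\ge c .\label{T.4}
\end{gather}
\end{proposition}
The proof rests on two lemmas.
\begin{lemma}\label{l:car}
If $\|T\|_2\le C$ and $|\Tr T^r-1|\le Ce^{-cr}$ for $r\ge2$, then $1$ is a simple eigenvalue of $T$. Its Riesz projection $\Pi$ satisfies $\|\Pi\|\le C'$ and $\|T^r-\Pi\|\le C'e^{-cr/2}$, where $C'$ depends only on $C$ and $c$.
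\end{lemma}
\textit{Proof.} The entire function $\det_2(1-wT)$ equals $\exp\{-\sum_{r\ge2}w^r\Tr T^r/r\}$ near $0$. So it is $(1-w)e^{O(1)}$ for $|w|\le e^{c/2}$. Carleman's inequality \cite[XI.6.27]{DS} states that
\[
\|\det\nolimits_2(1-wT)\,(1-wT)^{-1}\|\le\exp\big\{(1+|w|^2\|T\|_2^2)/2\big\}.
\]
Hence $\|(1-wT)^{-1}\|\le C'/|1-w|$ in this disc, and the claim follows from Cauchy's formula. $\square$

\begin{lemma}\label{l:sz}
Let $I_\theta=(2\pi)^{-1}\int_{-\pi}^\pi\log(1-\theta\widehat J(q))dq$. Then $|bI_\theta|\le C$ and
\[
\sum_{q\in2\pi\mathbb Z/n}\log(1-\theta\widehat J(q))=nI_\theta+O(e^{-cn/W})\ \ (\theta\ne1),\quad \det{}'(1-J)=\frac{2n^2}{\sigma^2}\,e^{nI_1+O(e^{-cn/W})}.
\]
Here $q$ is taken modulo $2\pi$, and $\det'$ omits the zero eigenvalue.
\end{lemma}
This form of Szeg\H{o}'s theorem is proved in the Appendix.

\medskip
\textit{Proof of Proposition \ref{p:T}.} By Lemma \ref{l:chain}(i), for small $\theta$,
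\begin{equation}\label{tr_T}
\Tr T_\theta^NT_\theta'=Z_n\,\E e^{\theta\sum X_j^2/2}=Z_n\prod_q(1-\theta\widehat J(q))^{-1/2}.
\end{equation}
This extends analytically along the segments $[0,\theta_0]$, $[0,\bar\theta_0]$ and $[0,1)$, on which the Gaussian integral converges absolutely. Let $\theta\uparrow1$. The common shift of all $z_\nu$ then contributes the factor $(2\pi b/(1-\theta)n)^{1/2}$, and we obtain the trace with $z_0$ fixed:
\begin{equation}\label{tr_pin}
\Tr(\sT^{*N}*\sT')(0)=\Big(\frac n{2\pi b}\Big)^{1/2}Z_n\det{}'(1-J)^{-1/2}=\Big(\frac{b}{2\pi\sv n}\Big)^{1/2}Z_n\,e^{-nI_1/2+O(e^{-cn/W})}.
\end{equation}
Put $\lambda_\theta=Z_*e^{-bI_\theta/2}$. Expanding the logarithm gives (\ref{T.3}). Apply (\ref{tr_T}) to a ring of $r\ge3$ equal blocks. It gives $\Tr T_\theta^r=\lambda_\theta^r(1+O(e^{-cr}))$ for $\theta\ne1$, so Lemma \ref{l:car} yields the first bound in (\ref{T.1}). Letting $N\to\infty$ in (\ref{tr_T}) with $W$ and $|B_0|$ fixed, we find
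\begin{equation}\label{over}
\Tr\Pi_\theta T'_\theta=Z^{(-1)}Z^{(0)}Z^{(1)}e^{-(2b+|B_0|)I_\theta/2},
\end{equation}
which gives the first bound in (\ref{T.4}).

Now let $\theta=1$. On a ring of $r$ equal blocks, consider $\sum_\nu(\cQ_\nu(s_\nu,u_\nu,u_{\nu+1})+|u_\nu|^2/2)$ as a function of independent variables $(s_\nu,u_\nu)$. Its quadratic part is block circulant and has a positive definite real part. Let $\sv'$ be the $ss$-entry of the inverse of its symbol at quasi-momentum $0$; it does not depend on $r$. For the corresponding complex Gaussian weight, $\sum s_\nu$ has variance $r\sv'$. Therefore
\begin{equation}\label{tr_s}
\Tr\sT^{*r}(s)=e^{-s^2/2r\sv'}\,\Tr\sT^{*r}(0).
\end{equation}

To find $\sv'$, fix $W$, let $n=rb\to\infty$, and put $q=2\pi/n$, $f=\sum_j\cos(qj)X_j$. We compute the variance of $f$ for this weight, restricted to $\sum s_\nu=0$, in two ways. Letting $\theta\uparrow1$ as above shows that it equals $\frac n2\widehat J(q)/(1-\widehat J(q))\sim n/\sigma^2q^2$. On the other hand, summation by parts gives
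\[
f=-b^{-1/2}q^{-1}\sum_\nu s_\nu\sin(\nu bq)+f_1,
\]
where the linear form $f_1$ has bounded coefficients and the same quasi-momenta $\pm bq$. The restriction $\sum s_\nu=0$ affects only quasi-momentum $0$, and the inverse symbol is continuous. So the variance is asymptotic to $r\sv'/2bq^2$. Hence $\sv'=\sv$.

From (\ref{tr_pin}) and (\ref{tr_s}) we get
\[
\Tr\widehat\sT(\kappa)^r=\big(\lambda_1e^{-\sv\kappa^2/2}\big)^r(1+O(e^{-cr})).
\]
Thus Lemma \ref{l:car} applies uniformly on compact sets of complex $\kappa$. The projections $\Pi_1(\kappa)$ are bounded and analytic, hence Lipschitz. With $\Pi_1=\Pi_1(0)$ this proves (\ref{T.1}). Using (\ref{b_hatT}) for large $|\Re\kappa|$, we also get
\[
\|\lambda_1^{-r}\widehat\sT(\kappa)^r-e^{-r\sv\kappa^2/2}\Pi_1\|\le C(|\kappa|+e^{-cr})e^{-cr(\Re\kappa)^2},\qquad|\Im\kappa|\le r^{-1/2}.
\]
Fourier inversion along $\Im\kappa=\pm r^{-1/2}$ gives (\ref{T.2}). By (\ref{T.2}), as $N\to\infty$, the left side of (\ref{tr_pin}) is $\lambda_1^N(2\pi N\sv)^{-1/2}(\Tr\Pi_1\widehat\sT'(0)+o(1))$. So $\Tr\Pi_1\widehat\sT'(0)$ equals the right side of (\ref{over}) with $\theta=1$, and (\ref{T.4}) follows. $\square$

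\subsection{The Laplace approximation}
We return to matrix variables. For $0\le p\le m$ let $L_p=\mathrm{diag}\{I_p,-I_{m-p}\}$. Let $\cG_p$ be its $G$-orbit and $G_p=U(p)\times U(m-p)$ its stabilizer, so that $\cG_k=\cG$. Write $\mathbb H=\mathfrak h_p\oplus\mathfrak p_p$ for the splitting into block diagonal and off-diagonal matrices. Put
\[
z^{(p)}=a\sqrt b\,L_p,\qquad\mathcal M=\bigcup_pa\sqrt b\,\cG_p,\qquad h_s=\exp\frac{sL_p}{2a\sqrt b}\in G\quad(s\in\mathfrak p_p).
\]
Then $h_s(z^{(p)}+\zeta)h_s^*=z^{(p)}+\zeta+s+O(b^{-1/2}|s|(|s|+|\zeta|))$.

The matrix $Y(aL_p)^{-1}=\mathrm{diag}\{y_1,\dots,y_m\}$ is unitary, with $y_s=(E/2\pm ia)^{-1}$. A direct expansion gives $|\cF(aL_p)|=1$ and
\begin{equation}\label{taylor}
\cF(aL_p+\delta)=\cF(aL_p)\exp\Big\{-\frac12\sum_\alpha(1-\theta_\alpha)(\delta^\alpha)^2+O(|\delta|^3)\Big\}.
\end{equation}
Here $\theta_\alpha=y_sy_t$ for a coordinate of the entry $(s,t)$. Thus $\theta_\alpha=\theta_0$ for $p^2$ coordinates, $\theta_\alpha=\bar\theta_0$ for $(m-p)^2$ coordinates, and $\theta_\alpha=1$ for the $2p(m-p)$ coordinates of $\mathfrak p_p$. Define
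\begin{equation}\label{model}
T_\nu^{(p)}=\cF(aL_p)^{|B_\nu|}\bigotimes_\alpha T_{\theta_\alpha,\nu}.
\end{equation}

\begin{lemma}\label{l:lap}
Let $\Xi$ be bounded.
\begin{enumerate}
\item[(i)] For some $q_0>2$ and all $z,z'$,
\[
\|K_{\Xi,\nu}(z,\cdot;z',\cdot)\|_{L_{q_0}(\gamma\otimes\gamma)}\le W^C\exp\{-c|z-z'|^2-c\,\dist(z,\mathcal M)^2\}.
\]
\item[(ii)] If $\zeta,\zeta'\in\mathbb H$ and $s\in\mathfrak p_p$ have norms at most $\log^2W$, then
\[
K_{\Xi,\nu}\big((z^{(p)}+\zeta,u),\,h_s\cdot(z^{(p)}+\zeta',u')\big)-e^{-ia|B_\nu|\Tr\Xi L_p/b}\,T^{(p)}_\nu(\zeta,u;\zeta'+s,u')
\]
has norm $\tO(W^{-1/4})$ in $L_2(\gamma\otimes\gamma)$.
\end{enumerate}
\end{lemma}
\textit{Proof.} (i) We have $\dist(Y(X_j),U(m))\ge cb^{-1/2}\dist(z,\mathcal M)-|l_j(\eta)|$. So (\ref{b_F}) gives, for any fixed small $\delta>0$,
\[
|K_{0,\nu}|\le\exp\Big\{-\Re\cQ_\nu+\sum_j|\Im l_j|^2+\delta\sum_j|l_j|^2-c\delta\,\dist(z,\mathcal M)^2\Big\}.
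\]
The factor containing $\Xi$ is at most $C\exp\{Cb^{-1/2}(\dist(z,\mathcal M)+|\eta|)\}$, where $\eta$ enters only through the linear form $b^{-1}\sum l_j$. For small $\delta$ and $q_0-2$, Lemma \ref{l:chain}(ii) allows us to apply (\ref{gauss}) to the $q_0$th power of this bound. The trace and constant terms are $O(\log W)$, which proves (i).

(ii) Consider the following $O(W)$ linear forms: the $l_j$, their sum, and the singular vectors of the matrices of $\cQ_\nu$ and $\sum l_j^2$. Restrict each to $u$ and to $u'$, and normalize the restrictions. Let $\Omega$ be the set of $(u,u')$ on which all of them are at most $\log^2W$. The complement of $\Omega$ has measure $O(W^{-\infty})$. By H\"older's inequality, (i) and (\ref{b_T}), it contributes $O(W^{-\infty})$ to the $L_2$ norms of both kernels.

On $\Omega$ we have $|X_j-aL_p|=\tO(\|l_j\|+b^{-1/2})$. By Lemma \ref{l:chain}(iii),
\begin{equation}\label{small}
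\max_j|X_j-aL_p|+\sum_{j\in B_\nu}|X_j-aL_p|^3=\tO(W^{-1/4}),\qquad b^{-1}\sum_{j\in B_\nu}(X_j-aL_p)=\tO(W^{-1/2}).
\end{equation}
So we may use (\ref{taylor}), and replace $X_j$ by $aL_p$ in the factor with $\Xi$. The resulting exponent is quadratic, and its matrix has trace norm $O(\log W)$. Use the singular value decomposition and $|h_s-1|=\tO(W^{-1/2})$. They show that replacing $h_s\cdot(z^{(p)}+\zeta',u')$ by $(z^{(p)}+\zeta'+s,u')$ changes this exponent by $\tO(W^{-1/2})$ on $\Omega$. Hence on $\Omega$ the ratio of the two kernels is $1+\tO(W^{-1/4})$. The second kernel has bounded $L_2$ norm by (\ref{b_T}). $\square$

\medskip
Lemma \ref{l:lap}(ii) extends to a product of a fixed number of consecutive kernels, for $|\zeta|,|\zeta'|,|s|\le\log W$. Indeed, by (i) and (\ref{b_T}) we may restrict the intermediate $z$'s to the $\log^2W$-neighbourhood of $z^{(p)}$. This neighbourhood has volume $\tO(1)$. In it we replace the factors one by one, using (ii) with $s=0$ for all but the last.

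\subsection{Polar coordinates}
A point of the $\log W$-neighbourhood of $a\sqrt b\,\cG_p$ has the form $z=g(z^{(p)}+y)g^*$, with $g\in G$, $y\in\mathfrak h_p$, $|y|\le\log W$. Put $Q=gL_pg^*$. Then
\[
dz=\mathrm{vol}_p\,j_p(y)\,dy\,dQ,\qquad \mathrm{vol}_p\asymp b^{p(m-p)},\qquad j_p=1+\tO(b^{-1/2}).
\]
Let $\mathcal X_p=L_2(\mathfrak h_p\times\mathbb H^{3b},dy\,d\gamma)$, with the natural unitary action $U$ of $G_p$. Let $\cH_p$ be the space of square integrable $\Psi:G\to\mathcal X_p$ such that $\Psi(gh)=U(h)^{-1}\Psi(g)$ for $h\in G_p$. A function $f\in\cH$ supported over our neighbourhood is mapped isometrically to
\[
\Psi(g)(y,u)=(\mathrm{vol}_p\,j_p(y))^{1/2}f\big(g\cdot(z^{(p)}+y,u)\big)\mathbf 1_{|y|\le\log W}.
\]
This embeds $\cH$ in $\bigoplus_p\cH_p\oplus\cH_{\rm out}$, where $\cH_{\rm out}$ consists of the functions supported outside all the neighbourhoods. This is the extended space of Theorem \ref{t:K}. On $\cH_{\rm out}$ we put $Q=0$.

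\begin{proposition}\label{p:pol}
Let $M=K^r$ with $r$ fixed, or $M=K'$. Up to a $G$-invariant operator of Hilbert--Schmidt norm $O(W^{-\infty})$, $M$ vanishes on $\cH_{\rm out}$ and acts on each $\cH_p$ by
\begin{equation}\label{conv}
(M\Psi)(g)=\int_{\mathfrak p_p}M_p(s)\Psi(gh_s)\,ds .
\end{equation}
Here $U(h)M_p(s)U(h)^{-1}=M_p(hsh^*)$ for $h\in G_p$, and
\begin{equation}\label{close}
\int(1+|s|)^3\|M_p(s)-M_p^0(s)\|_2\,ds\le C_r\varepsilon .
\end{equation}
The operator $M^0_p(s)$ has the kernel of the corresponding product of the $T_\nu^{(p)}$, evaluated at $(y,u;y'+s,u')$. In addition, $\|K\|+\|K'\|\le C$, $\|K\|_2^2\le Cb^{k^2}$, and (\ref{K.4}) holds.
\end{proposition}
\textit{Proof.} Write the two arguments of the kernel as $g\cdot(z^{(p)}+y,u)$ and $gh_s\cdot(z^{(p)}+y',u')$, with $|y|,|y'|,|s|\le\log W$. By Lemma \ref{l:lap}(i), all other pairs contribute $O(W^{-\infty})$ to the Hilbert--Schmidt norm. By invariance the kernel does not depend on $g$. The Jacobian of $(y',s)\mapsto z'$ is $1+\tO(b^{-1/2})$. This gives (\ref{conv}). The bound (\ref{close}) follows from Lemma \ref{l:lap}(ii) for products and from (\ref{b_T}), which also give the bounds on $\|K\|$, $\|K'\|$ and $\|K\|_2$. For the last one we use $\mathrm{vol}_p\le Cb^{k^2}$.

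Next apply Lemma \ref{l:lap}(ii) with $g^*\Xi g$ and with $0$. On the region above, the kernel of $K_\Xi-e^{-ia\Tr\Xi Q}K$ has norm $\tO(W^{-1/4})$ in $L_2(\gamma\otimes\gamma)$. By Schur's test in $z,z'$, this operator has norm $O(\varepsilon)$. Its Hilbert--Schmidt norm is $O(\varepsilon b^{k^2/2})$. Similarly $\|K_\Xi'\|\le C$. All these operators are analytic in $\Xi$. Schwarz's lemma and the inequality $\|A\|_{2k^2}^{2k^2}\le\|A\|^{2k^2-2}\|A\|_2^2$ now give (\ref{K.4}). $\square$

\begin{proposition}\label{p:short}
If $N$ stays bounded and $W\to\infty$, then $\bar F_{2k}(\xi)\to\int_\cG e^{\cV(Q)}dQ$.
\end{proposition}
\textit{Proof.} In the integral for the trace, use polar coordinates for $z_0$. Rotate all variables by $g^{-1}$ and apply Lemma \ref{l:lap} with $s=0$ to each factor. We get
\[
\Tr K_\Xi^NK'_\Xi=\sum_p\mathrm{vol}_p\Big(A_p\int_{\cG_p}e^{-i\pi\Tr\hat\xi Q}dQ+O(\varepsilon)\Big).
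\]
Here $A_p=O(1)$ does not depend on $\xi$. Up to a phase, it is a product of the quantities (\ref{tr_T}) and (\ref{tr_pin}). For bounded $N$ we have $\Tr J+\Tr J^2\le C$, so $|\det(1-\theta J)|\le C$ and $\det'(1-J)\le C$. Hence $|A_k|\ge c$. Since $\mathrm{vol}_p\le Cb^{-1}\mathrm{vol}_k$ for $p\ne k$, the claim follows from (\ref{F_rep}). $\square$

\section{Analysis of $K$}
In this section we prove (\ref{K.1})--(\ref{K.3}), which completes the proof of Theorem \ref{t:K}. We use the following standard form of perturbation theory \cite{Ka}. Suppose $\|A^r-\Pi\|\le Ce^{-cr}$, where $\Pi$ is a bounded projection of rank at most one, and let $\|A_1\|$ be small in terms of $C,c$. Then the Riesz projection $\Pi'$ of $A+A_1$ near $1$ has the rank of $\Pi$, and
\[
\|\Pi'-\Pi\|\le C'\|A_1\|,\qquad\|(A+A_1)^r(1-\Pi')\|\le C'e^{-cr/2}.
\]
If the rank is one, the perturbed eigenvalue is
\begin{equation}\label{pert}
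1+\Tr\Pi A_1+\Tr\Pi A_1(1-A)^{-1}(1-\Pi)A_1+O(\|A_1\|^3).
\end{equation}

\subsection{The leading eigenvalue}
Take $M=K$ in Proposition \ref{p:pol}, and put $\bar M_p=\int M_p(s)ds$, $\bar M^0_p=\int M_p^0(s)ds$. The latter is $\cF(aL_p)^b$ times a tensor product of operators $T_{\theta_0}$, $T_{\bar\theta_0}$ and $\widehat\sT(0)$. By (\ref{T.1}) it has a simple leading eigenvalue $\lambda_p^0$, with a uniform gap and a uniformly bounded projection $\Pi_p^0$. Since $p^2+(m-p)^2=2k^2+2(p-k)^2$, (\ref{T.3}) gives
\begin{equation}\label{gap}
\log\frac{|\lambda^0_p|}{|\lambda^0_k|}=-(p-k)^2\,b\sum_{r\ge1}\frac{1-\cos r\phi}r(J^{*r})_0\le-(1-\cos\phi)\,bJ_0\le-c,\qquad p\ne k .
\end{equation}
By (\ref{close}), $\bar M_k$ has a simple leading eigenvalue $\bar\lambda=\lambda_k^0+O(\varepsilon)$, with projection $\Pi=\Pi_k^0+O(\varepsilon)$. All the remaining spectrum of $\bigoplus\bar M_p$ is separated from $\bar\lambda$ by a uniform gap, with uniform bounds on the powers.

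The range of $\Pi^0_k$ consists of $G_k$-invariant vectors. Indeed, $\bar M_k^0$ commutes with all orthogonal transformations of the coordinates within each of the three groups with equal $\theta_\alpha$. A character of $O(d)$ is trivial on $SO(d)$, and the connected group $G_k$ acts through such transformations. The projection $\Pi$ commutes with $G_k$ and is close to $\Pi_k^0$. So the character by which $G_k$ acts on its range is also trivial.

Write $\Pi=(\cdot,\tilde\psi)\psi$ with bounded vectors $\psi,\tilde\psi$. For $f\in L_2(\cG)$ and $\Psi\in\cH_k$ define
\[
(\iota f)(g)=f(gL_kg^*)\psi,\qquad(\tilde\iota\Psi)(gL_kg^*)=(\Psi(g),\tilde\psi),
\]
and let $\tilde\iota=0$ on the other summands. These maps have the algebraic properties stated in Theorem \ref{t:K}.

\subsection{Decomposition into representations}
Let $R$ be an irreducible representation of $G$ on a space $\mathcal L_R$. By the Peter--Weyl theorem, on the corresponding isotypic component of $\cH_p$ the operator (\ref{conv}) is a multiple copy of
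\begin{equation}\label{sector}
\int R(h_s)\otimes M_p(s)\,ds\quad\text{acting on }(\mathcal L_R\otimes\mathcal X_p)^{G_p}.
\end{equation}
Let $\cC_R\ge0$ be the Casimir eigenvalue for the norm $2|\cdot|$ on the Lie algebra of $G$. Since $\cG$ is a compact symmetric space, $\dim\mathcal L_R^{G_k}\le1$ (see \cite{He}). If the dimension is one, $R$ is called spherical, and we fix a unit vector $e_R\in\mathcal L_R^{G_k}$. The space $L_2(\cG)$ contains each spherical $R$ exactly once, and $-\Delta=\cC_R$ there. Let $E_R$ be the projection of $L_2(\cG)$ on that component, with $E_R=0$ for the other $R$.

We have $R(h_s)=\exp\sum_\alpha s^\alpha D_\alpha$ with anti-Hermitian $D_\alpha$, and
\[
\|D_\alpha\|\le C\delta,\quad\delta:=(\cC_R/b)^{1/2};\qquad \sum_\alpha D_\alpha^2e_R=-\frac{\cC_R}{a^2b}\,e_R\quad(p=k).
\]
Fix a small constant $\delta_0$, to be specified in the next step.

\medskip
\textit{The case $\delta\le\delta_0$.} The operator (\ref{sector}) differs from $1\otimes\bar M_p$ by $O(\delta)$. The leading eigenspace of $1\otimes\bar M_k$ in $(\mathcal L_R\otimes\mathcal X_k)^{G_k}$ is $\mathcal L_R^{G_k}\otimes\psi$. So, if $\delta_0$ is small, perturbation theory gives a Riesz projection $P_R$ of $K$ on the isotypic component such that
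\begin{equation}\label{P_R}
\|P_R-\iota E_R\tilde\iota\|\le C\delta+O(W^{-\infty}).
\end{equation}
On the rest of this component $\|(K/\bar\lambda)^r\|\le Ce^{-cr}$. If $R$ is not spherical, $P_R=0$. If $R$ is spherical, $K$ acts on the range of $P_R$ as a number $\lambda_R$.

To compute $\lambda_R$, put $M_\alpha=\int s^\alpha M_k(s)ds$ and $M_{\alpha\beta}=\int s^\alpha s^\beta M_k(s)ds$. The perturbation is
\[
\sum D_\alpha\otimes M_\alpha+\frac12\sum D_\alpha D_\beta\otimes M_{\alpha\beta}+O(\delta^3).
\]
We have $(D_\alpha e_R,e_R)=0$, because $R(L_k)$ fixes $e_R$ and anticommutes with $D_\alpha$. So (\ref{pert}) gives
\begin{gather*}
\lambda_R=\bar\lambda+\sum_{\alpha,\beta}c_{\alpha\beta}(D_\alpha D_\beta e_R,e_R)+O(\delta^3)+O(W^{-\infty}),\\
c_{\alpha\beta}=\frac12\Tr\Pi M_{\alpha\beta}+\Tr\Pi M_\alpha(\bar\lambda-\bar M_k)^{-1}(1-\Pi)M_\beta .
\end{gather*}
The matrix $(D_\alpha D_\beta e_R,e_R)$ is symmetric, since $[D_\alpha,D_\beta]$ comes from the Lie algebra of $G_k$ and annihilates $e_R$. By (\ref{close}), $c_{\alpha\beta}=c^0_{\alpha\beta}+O(\varepsilon)$, where $c^0_{\alpha\beta}$ is built in the same way from $M_k^0$.

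Apply (\ref{pert}) to $\int e^{i\kappa\cdot s}M_k^0(s)ds$. By Proposition \ref{p:T} its leading eigenvalue is $\lambda_k^0e^{-\sv|\kappa|^2/2}$. Hence the symmetric part of $c^0_{\alpha\beta}$ is $\lambda_k^0\sv\delta_{\alpha\beta}/2$. Note that $\sv/2a^2b=t$.

Let $\lambda$ and $P_0$ be the eigenvalue and the projection of the trivial representation. Then $\lambda=\bar\lambda+O(W^{-\infty})$. For nontrivial $R$ we have $\cC_R\ge c$, so the errors $O(W^{-\infty})$ can be absorbed, and
\begin{equation}\label{la_R}
\lambda_R=\lambda\exp\big\{-t\,\cC_R\,(1+O(\varepsilon+\delta))\big\}.
\end{equation}
We choose $\delta_0$ so small that the term $O(\varepsilon+\delta)$ is at most $1/4$ in modulus.

\medskip
\textit{The case $\delta>\delta_0$.} Apply Proposition \ref{p:pol} to $M=K^r$, with a large fixed $r$. By (\ref{T.1}), (\ref{T.2}) and (\ref{gap}),
\[
\int\|M^0_p(s)\|ds\le Ce^{-cr}|\lambda_k^0|^r\ \ (p\ne k),\qquad\int\big\|(\lambda_k^0)^{-r}M_k^0(s)-\mathbf g_r(s)\Pi_k^0\big\|ds\le Cr^{-1/2},
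\]
where $\mathbf g_r(s)=\prod_\alpha g_r(s^\alpha)$. The operator $1\otimes\Pi_k^0$ maps $G_k$-invariant vectors into $\mathcal L_R^{G_k}\otimes\mathcal X_k$. Therefore the norm of $\cK^r$ on the isotypic component is at most
\begin{equation}\label{high}
C\Big|\int\mathbf g_r(s)\,(R(h_s)e_R,e_R)\,ds\Big|+Cr^{-1/2}+C_r\varepsilon,
\end{equation}
and the first term is absent if $R$ is not spherical.

The function $(R(g)e_R,e_R)$ is an eigenfunction of $\Delta$ on $\cG$. It is bounded by $1$ and equals $1$ at $L_k$. The point $h_sL_kh_s^*$ has normal coordinates $s/a\sqrt b$, and under $\mathbf g_r$ each of them has variance $2rt$. The heat kernel of $e^{\tau\Delta}$ is $(4\pi\tau)^{-k^2}e^{-d^2/4\tau}(1+o(1))$ at distances $d=O(\sqrt\tau)$, as $\tau\to0$ (see \cite{Ro}). So the law of $h_sL_kh_s^*$ is within $o(1)$ in total variation of the heat kernel at time $rt$.

Hence the integral in (\ref{high}) is $e^{-rt\cC_R}+o(1)$ as $W\to\infty$, uniformly in $R$, and $e^{-rt\cC_R}\le e^{-cr\delta_0^2}$. Choosing first $r$ and then $W_0$, we make (\ref{high}) less than $1/2$. As $\|\cK\|\le C$, the powers of $\cK$ decay exponentially on these components, uniformly in $R$.

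\subsection{Proof of Theorem \ref{t:K}}
Different isotypic components are orthogonal. Thus we have shown that
\begin{equation}\label{dec}
\cK^r=\sum_{\delta\le\delta_0}(\lambda_R/\lambda)^rP_R+\mathcal N^r,\qquad\|\mathcal N^r\|\le Ce^{-cr},\qquad\|\mathcal N\|_2^2\le Cb^{k^2},
\end{equation}
where the sum is over spherical $R$, and the last bound comes from Proposition \ref{p:pol}. Since $\delta\le Cr^{-1/2}(rt\cC_R)^{1/2}$, relations (\ref{P_R}) and (\ref{la_R}) give
\[
\|(\lambda_R/\lambda)^rP_R-e^{-rt\cC_R}\iota E_R\tilde\iota\|\le C\varepsilon_r .
\]
For $\delta>\delta_0$ we have $e^{-rt\cC_R}\le e^{-cr}$. This proves the first bound in (\ref{K.1}). The second follows from
\[
\|\cK^r\|_{2k^2}^{2k^2}\le C\,\Tr e^{rt\Delta}+Cb^{k^2}e^{-cr}\le C\big(1+(b/r)^{k^2}\big).
\]
The first bound in (\ref{K.3}) follows from (\ref{dec}) and (\ref{la_R}).

Finally, apply Proposition \ref{p:pol} to $M=K'$, and put $\mu=\Tr\Pi_k^0\int M_k^0(s)ds$. Up to a phase, $\mu$ is a product of the traces in (\ref{T.4}), so $|\mu|\asymp1$. For every spherical $R$ we have $\|R(h_s)-1\|\le C|s|\delta$. Hence $\tilde\iota K'\iota$ acts on the range of $E_R$ as $\mu+O(\varepsilon+\delta)$. This gives (\ref{K.2}). With (\ref{P_R}) it also gives $\Tr P_0K'=\mu+O(\varepsilon)$. $\square$

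\section{Non-Gaussian entries}
Let $H_n$ be a general ensemble of class (B). We enlarge the state $\omega$ so that (\ref{F_rep}) and Lemma \ref{l:lap} remain true, with one extra rank one tensor factor in (\ref{model}). Then we check that this factor does not destroy the gap (\ref{gap}).

\subsection{The enlarged transfer operator}
As for Wigner matrices in \cite{TSh:11}, we average (\ref{grass}) over the entries. Since $\chi_{ij}^{m+1}=0$, only the assumed moments appear. The result is the Gaussian factor times $e^{\mathcal E}$, where
\[
\mathcal E=\sum_i\sum_{0\le r\le W}\ \sum_{\alpha+\beta\ge3}\varkappa^{(r)}_{\alpha\beta}\,J_r^{(\alpha+\beta)/2}\chi_{i,i+r}^\alpha\chi_{i+r,i}^\beta,\qquad\alpha,\beta\le m .
\]
The coefficients are normalized cumulants. They do not depend on $r$ for $r\ge1$, and $\beta=0$ for $r=0$. For $r\ge1$, $\varkappa^{(r)}_{22}=\kappa_4/4$ with $\kappa_4=\E|h|^4-2\ge-1$. The proof of Proposition \ref{p:dual} is unchanged, except that $\prod\det Y_j$, $Y_j=Y(X_j)$, is replaced by $\int e^{\mathcal E}\prod e^{\bar\psi_jY_j\psi_j}d\psi$.

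Let $\mathcal E_\nu$ be the part of $\mathcal E$ with $i\in B_{\nu-1}$. We have $\chi_{ij}=\int(\bar\psi_i\cdot v)(\bar v\cdot\psi_j)dv$, where $v$ is uniform on the sphere $|v|^2=m$ in $\mathbb C^m$. So each term of $\mathcal E_\nu$ is an average of products $\pm\Theta_i\Theta'_{i+r}$. Here $\Theta_i$ and $\Theta'_j$ are monomials of degree $\alpha+\beta$ in such linear forms at a single site.

For the cubic terms with $r\ge1$ we use the Fourier transform:
\[
\sum_{i\in B_{\nu-1}}\sum_{r\ge1}J_r^{3/2}\Theta_i\Theta'_{i+r}=\int_{-\pi}^\pi\Big(\sum_{r\ge1}J_r^{3/2}e^{iqr}\Big)\Big(\sum_{i\in B_{\nu-1}}e^{iqi}\Theta_i\Big)\Big(\sum_{j\in B_{\nu-1}\cup B_\nu}e^{-iqj}\Theta'_j\Big)\frac{dq}{2\pi}.
\]
By (\ref{prof}), the first bracket is at most $CW^{-3/2}\min\{W,|q|^{-1}\}$, and so its integral is $O(W^{-3/2}\log W)$. Call an element \emph{elementary} if it is a single-site monomial as above, or a sum $b^{-1/2}\sum_{j\in B}e^{\pm iqj}\Theta_j$ over one block with odd $\Theta_j$. We obtain
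\[
\mathcal E_\nu=\int A^-(e)A^+(e)\,d\mathfrak m(e).
\]
The \emph{mark} $e$ records the type of the term, its sites or its momentum, and the vectors $v$. The element $A^-(e)$ belongs to $B_{\nu-1}$ and $A^+(e)$ to $B_\nu$. Each is a bounded number times at most two elementary factors.

The positive measure $\mathfrak m$ is invariant under the action of $G$ on the vectors $v$. Call a mark \emph{quartic} if $r\ge1$ and $\alpha+\beta=4$. The quartic marks have mass $O(1)$, and those touching a given site have mass $O(1/W)$. All other marks together have mass $O(W^{-1/2}\log W)$.

Let $\Gamma$ run over finite sequences of marks, with the measure $\mathfrak m^*=\sum_r\mathfrak m^{\otimes r}/r!$. Then $e^{\mathcal E_\nu}=\int A^-(\Gamma)A^+(\Gamma)d\mathfrak m^*(\Gamma)$, where $A^\pm(\Gamma)=\pm\prod_{e\in\Gamma}A^\pm(e)$. Add $\Gamma$ to the state $\omega$, and multiply the kernel (\ref{K}) by
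\[
\mathcal D(X;\Gamma,\Gamma')=\prod_{j\in B_\nu}(\det Y_j)^{-1}\int A^+(\Gamma)A^-(\Gamma')\prod_{j\in B_\nu}e^{\bar\psi_jY_j\psi_j}d\psi_j .
\]
Closing the ring requires moving one factor $A^-(\Gamma)$ through all the others. This produces the sign $(-1)^{\deg A^-(\Gamma)}$, which we include in the kernel of $B_0$. All these signs are $+1$ if every mark is quartic. With these definitions (\ref{F_rep}) holds, and $K,K'$ commute with $G$.

\subsection{The Laplace approximation and the gap}
We need a bound of Gram type, as is usual in fermionic expansions (cf. \cite{Sa}). It is proved in the Appendix.
\begin{lemma}\label{l:gram}
For each site $j$ of a block, let $\Phi_j$ be a linear functional on the Grassmann algebra of that site. Assume that $\Phi_j$ vanishes on odd elements, $|\Phi_j(1)|\le1$, and $|\Phi_j|\le C_1$ on monomials in the generators. Then $|(\otimes_j\Phi_j)(A_1\cdots A_r)|\le C^r$ for all elementary $A_1,\dots,A_r$, with $C$ depending only on $C_1$ and $m$.
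\end{lemma}
First take $\Phi_j(A)=\prod_se^{1-\sigma_s(Y_j)}\int Ae^{\bar\psi_jY_j\psi_j}d\psi_j$. The hypotheses hold for every $Y_j$, since a minor of $Y_j$ is at most $\prod_s\max\{1,\sigma_s\}\le e^m\prod_se^{\sigma_s-1}$. So the new kernel is bounded by $C^{|\Gamma|+|\Gamma'|}$ times the majorant obtained from (\ref{b_F}), where $|\Gamma|$ is the number of marks. Since $\int C^{|\Gamma|}d\mathfrak m^*=O(1)$ for every $C$, Lemma \ref{l:lap}(i) persists, with the norm taken also over $\Gamma,\Gamma'$.

On the set $\Omega$ in the proof of Lemma \ref{l:lap}(ii), we have $Y_j=Y(aL_p)+\tO(W^{-1/4})$ by (\ref{small}). There we apply Lemma \ref{l:gram} with the normalization $\Phi_j(1)=1$, and get $|\mathcal D|\le C^{|\Gamma|+|\Gamma'|}$. Consider the pairs $(\Gamma,\Gamma')$ that contain a non-quartic mark, or two marks with a common site. Even with the weight $C^{|\Gamma|+|\Gamma'|}$, their measure is $\tO(W^{-1/2})$. So they contribute $\tO(W^{-1/4})$ to the $L_2$ norm.

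For all other pairs, $\mathcal D$ is a product of single-site expectations, each smooth in $Y_j$ and in the vectors $v$. Therefore, also after rotating $\Gamma'$ by $h_s$,
\[
\mathcal D=d_p^+(\Gamma)\,d_p^-(\Gamma')+C^{|\Gamma|+|\Gamma'|}\tO(W^{-1/4}),\qquad d_p^\pm(\Gamma)=\prod_{e\in\Gamma}\mathbf 1_{e\text{ quartic}}\,\langle A^\pm(e)\rangle_p .
\]
Here $\langle\cdot\rangle_p$ is the normalized Gaussian Grassmann expectation with all $Y_j=Y(aL_p)$. Thus Lemma \ref{l:lap}(ii) holds with $T_\nu^{(p)}$ tensored by the rank one operator with kernel $d_p^+(\Gamma)d_p^-(\Gamma')$. The functions $d_p^\pm$ are $G_p$-invariant and bounded in $L_2(\mathfrak m^*)$.

Composing two such operators gives the scalar $\int d_p^-d_p^+d\mathfrak m^*$. This is the exponential of the expectation of the quartic part of $\mathcal E_\nu$. Only $\alpha=\beta=2$ contributes, since the other terms have unequal numbers of $\psi$ and $\bar\psi$ at each of their sites. Wick's rule gives $\langle(\chi_{ij}\chi_{ji})^2\rangle_p=2\sum_{s\ne s'}y_s^2y_{s'}^2$ for $i\ne j$. So the scalar is $e^{|B_{\nu-1}|w_p}$, where
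\[
w_p=\frac{\kappa_4}2\sum_{r\ge1}J_r^2\Big[\Big(\sum_sy_s^2\Big)^2-\sum_sy_s^4\Big]=O(1/W).
\]
The numbers $A_p$ in Proposition \ref{p:short}, $\mu$ and $\lambda_p^0$ are therefore multiplied by factors of modulus $\asymp1$. The factor for $\lambda_p^0$ is $e^{bw_p}$. The dependence of $M^0_p(s)$ on $s$ is not affected.

It remains to check (\ref{gap}). We have $\sum y_s^2=m\cos\phi+2i(p-k)\sin\phi$ and $\Re\sum y_s^4=m\cos2\phi$. Using $\kappa_4\ge-1$, we get
\[
b\,\Re(w_p-w_k)=-2\kappa_4\,b\,(p-k)^2\sin^2\phi\sum_{r\ge1}J_r^2\le(p-k)^2\,b\sin^2\phi\,(J^{*2})_0 .
\]
The right side is exactly cancelled by the term $r=2$ in (\ref{gap}). The term $r=1$ remains, so $\log|\lambda_p^0/\lambda_k^0|\le-c$ still holds for $p\ne k$. Now add $\Gamma$ to the variables of $\mathcal X_p$. Sections 3.3, 4 and 2.3 then apply without change, and Theorem \ref{thm:new} is proved for the whole class (B). $\square$

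\section{Appendix}
In both classes $J_r\ge c/W$ for $|r|\le cW$, and $J_r\le CW^{-1}e^{-c|r|/W}$. Consequently
\begin{equation}\label{hatJ}
1-\widehat J(q)\asymp\min\{1,W^2q^2\},\qquad\widehat J(q)\ge-1+c,\qquad|q|\le\pi .
\end{equation}

\textbf{Proof of Lemma \ref{l:chain}.} \textit{Class (A).} The real Gaussian field with density proportional to $\exp\{-\frac{W^2}2\sum(X_{j+1}-X_j)^2-\frac12\sum X_j^2\}$ has covariance $J$. Let $b^{-1/2}z_\nu$ be its value at the first site of $B_\nu$. Inside $B_\nu$, write the field as the linear interpolation between these values plus $W^{-1}$ times a Gaussian random walk bridge. The bridge is a linear function of $u_\nu$; the unused coordinates of $u_\nu$ play no role. Then
\[
\cQ_\nu=\frac{W^2s^2}{2b|B_\nu|},
\]
and the $l_j$ are real with $\|l_j\|^2\le C/W$. This gives (ii) and (iii). Define $\gamma_0\asymp1/W$ by $2W^2(\cosh\gamma_0-1)=1$. Then
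\begin{equation}\label{detA}
\det(1-W^2\triangle)=W^{2n}e^{n\gamma_0}(1-e^{-n\gamma_0})^2 .
\end{equation}
Hence $Z_n=(1-e^{-n\gamma_0})^{-1}\prod_\nu(2\pi b|B_\nu|)^{1/2}W^{-1}e^{-\gamma_0|B_\nu|/2}$, which completes (i).

\textit{Class (B).} Define a matrix $J^\nu$ on $B_{\nu-1}\cup B_\nu$ as follows. Put $J^\nu_{ij}=J_{ij}$ if $i,j$ lie in different blocks, and $J^\nu_{ij}=J_{ij}/2$ if they lie in the same block. Then $\sum_\nu J^\nu=J$. The row sums $d_j^\nu$ are at least $c$, and $d_j^\nu+d_j^{\nu+1}=1$ for $j\in B_\nu$. Put $\beta_\nu=\sum_jd_j^\nu\asymp b$ and
\[
\widetilde J^\nu=(d^\nu)^{-1/2}J^\nu(d^\nu)^{-1/2}.
\]
This symmetric matrix has the eigenvector $(d^\nu)^{1/2}$ with eigenvalue $1$. A bounded power of the stochastic matrix $(d^\nu)^{-1}J^\nu$ has all entries at least $c/W$. So the other eigenvalues lie in $[-1+c,1-c]$.

The entries of $\widetilde J^\nu$ are $O(1/W)$. Hence $\|\widetilde J^\nu\|_2\le C$ and $|\widetilde J^\nu|_{jj}\le((\widetilde J^\nu)^2)_{jj}^{1/2}\le CW^{-1/2}$. The restriction of $J$ to two adjacent blocks is a Toeplitz matrix, so its trace norm is at most $Cb\int|\widehat J|$. By (\ref{prof}), $|\widehat J(q)|\le\min\{1,C/W|q|\}$. Thus $\|\widetilde J^\nu\|_1\le C\log W$.

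Let $S_\nu=(\widetilde J^\nu_+)^{1/2}+i(\widetilde J^\nu_-)^{1/2}$, restricted to the orthogonal complement of $(d^\nu)^{1/2}$. Here $\widetilde J^\nu_\pm$ are the positive and negative parts. Identify this complement with a subspace of $\mathbb R^{3b}$, and extend $S_\nu$ by zero. Put
\[
\varphi_j^\nu=(d_j^\nu/b)^{1/2}z_\nu+(S_\nu u_\nu)_j,\qquad j\in B_{\nu-1}\cup B_\nu ,
\]
and, for $j\in B_\nu$,
\[
X_j=\sqrt{d_j^\nu}\,\varphi_j^\nu+\sqrt{d_j^{\nu+1}}\,\varphi_j^{\nu+1},\qquad X_j^\perp=\sqrt{d_j^{\nu+1}}\,\varphi_j^\nu-\sqrt{d_j^\nu}\,\varphi_j^{\nu+1}.
\]
Both $l_j=X_j-b^{-1/2}z_\nu$ and $X_j^\perp$ depend only on $\eta_\nu$. Define
\[
\cQ_\nu=\sum_{j\in B_\nu}\Big[\frac12(X_j^\perp)^2+(\Im\varphi_j^\nu)^2+(\Im\varphi_j^{\nu+1})^2\Big]-\frac14|S_\nu u_\nu|^2-\frac14|S_{\nu+1}u_{\nu+1}|^2+t_{\nu+1}-t_\nu,
\]
where $t_\nu$ is the $\gamma$-average of $\sum_{j\in B_\nu}(\Im\varphi_j^\nu)^2-\frac14|S_\nu u_\nu|^2$. For a regular block $t_{\nu+1}=t_\nu$.

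The map $(\varphi_j^\nu,\varphi_j^{\nu+1})\mapsto(X_j,X_j^\perp)$ is real orthogonal, and
\[
\sum_j(\varphi_j^\nu)^2=\beta_\nu z_\nu^2/b+|\Re S_\nu u_\nu|^2-|\Im S_\nu u_\nu|^2 .
\]
Summing over the ring, we get $\sum\cQ_\nu+\frac12\sum X_j^2=\frac12\sum\beta_\nu z_\nu^2/b$. So the measure in (i) is a product of Gaussian measures, with $Z^{(\nu)}=(2\pi b/\beta_\nu)^{1/2}$. Under it $\varphi^\nu$ has covariance $\widetilde J^\nu$, and therefore $X$ has covariance $\sum J^\nu=J$. This proves (i).

By the same orthogonality, the left side of (ii) equals
\[
\frac12\sum_j|X_j^\perp|^2+\frac14\big(|u|^2-|S_\nu u|^2\big)+\frac14\big(|u'|^2-|S_{\nu+1}u'|^2\big).
\]
Now (ii) follows from $\|S_\nu\|^2\le1-c$ and $\sum|X_j^\perp|^2\ge cs^2-C(|u|^2+|u'|^2)$.

The norm bounds in (iii) follow from $\|S_\nu\|_4\le C$, $\|S_\nu\|_2^2\le C\log W$ and the bound on $|\widetilde J^\nu|_{jj}$. Finally, $(S_\nu S_\nu^T)_{jj}=\widetilde J^\nu_{jj}-d_j^\nu/\beta_\nu=O(1/W)$. So at $s=0$ the averages of $\sum l_j^2$ and $\sum(X_j^\perp)^2$ are $O(1)$. The average of the remaining terms of $\cQ_\nu$ is $-\frac12\Tr S_{\nu+1}S_{\nu+1}^T=O(1)$, by the choice of $t_\nu$. $\square$

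\medskip
\textbf{Proof of Lemma \ref{l:sz}.} Let $f$ be $2\pi$-periodic, with Fourier coefficients bounded by $CW^{-1}e^{-c|r|/W}$. Poisson summation gives
\begin{equation}\label{pois}
\sum_{q\in2\pi\mathbb Z/n}f(q)=\frac n{2\pi}\int f(q)dq+O(e^{-cn/W}),\qquad\Big|\int f(q)dq\Big|\le C/W .
\end{equation}
This applies to $f=\widehat J$. It also applies to a function that is analytic for $|\Im q|\le c/W$ and has $L_1$ norm $O(1/W)$ on the horizontal lines of this strip. By Parseval's identity, $\int|\widehat J|^2\le C/W$ on these lines.

Let $\theta\ne1$. By (\ref{hatJ}), $1-\theta\widehat J$ stays away from $(-\infty,0]$ on the real line. The same is true in a narrow strip, because $|\widehat J'|\le CW$. There $\log(1-\theta\widehat J)=-\theta\widehat J+O(|\widehat J|^2)$, so (\ref{pois}) applies.

For $\theta=1$, let $\widehat J_A$ be the symbol of class (A), and put $f=(1-\widehat J)/(1-\widehat J_A)$. By (\ref{hatJ}), $f$ is analytic and bounded in a strip $|\Im q|\le c/W$, and $f\ge c$ on the real line. By Cauchy's estimate, $\Re f\ge c$ in a narrower strip. There $\log f=\widehat J_A-\widehat J+O(|\widehat J|^2+|\widehat J_A|^2)$, so (\ref{pois}) applies to $\log f$. It remains to use $f(0)=\sigma^2/2W^2$, $(2\pi)^{-1}\int\log(1-\widehat J_A)=-\gamma_0$, and the formula
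\[
\det{}'(1-J_A)=n^2W^{-2}e^{-n\gamma_0}(1-e^{-n\gamma_0})^{-2},
\]
which follows from (\ref{detA}) and $\det'(-\triangle)=n^2$. $\square$

\medskip
\textbf{Proof of Lemma \ref{l:gram}.} For an element $A$ of the algebra of site $j$, let $A_0$ be its constant term and $|A|$ the Euclidean norm of its coefficients. Put
\[
\|A\|_j^2=|\Phi_j(A)|^2+(1-|\Phi_j(1)|^2)|A_0|^2+|A-A_0|^2 .
\]
For this Hilbert norm, $\|1\|_j=1$, $\|\Phi_j\|\le1$, and even elements are orthogonal to odd ones. It is equivalent to $|\cdot|$, with constants depending only on $C_1$ and $m$. For the lower bound use $|\Phi_j(1)A_0|\le|\Phi_j(A)|+C|A-A_0|$.

Give the algebra of the block the tensor product norm. Then $\|1\|=1$, $\|\otimes\Phi_j\|\le1$, and left multiplication by a single-site monomial has norm at most $C$. The parity operator of each site is unitary. So multiplications by odd elements at different sites anticommute with each other and with each other's adjoints. For $A=\sum c_j\Theta_j$ with odd $\Theta_j$, this gives
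\[
\|A\|^2\le\|AA^*+A^*A\|=\Big\|\sum|c_j|^2(\Theta_j\Theta_j^*+\Theta_j^*\Theta_j)\Big\|\le C\sum|c_j|^2 .
\]
Thus multiplication by any elementary factor has norm at most $C$, and the lemma follows. $\square$

\end{document}
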